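\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Assumption}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\cil}{\xrightarrow{\mathcal{L}}}
\newcommand{\argmax}{\mathop{\rm argmax}}
\newcommand{\sumj}{\sum_{j=1}^{n}}
\newcommand{\intj}{\int_{t_{j-1}}^{t_j}}
\newcommand{\tes}{\hat{\theta}_{n}}
\newcommand{\aes}{\hat{\alpha}_{n}}
\newcommand{\ges}{\hat{\gamma}_{n}}

\title[Misspecified L\'evy driven SDE models: a short proof]
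{A short proof of asymptotic normality for misspecified ergodic
L\'evy driven stochastic differential equation models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L\'evy driven stochastic differential equation, misspecified model,
Gaussian quasi-likelihood, martingale approximation, high-frequency sampling.}

\begin{document}

\begin{abstract}
Uehara showed that the staged Gaussian quasi-likelihood estimator for a
misspecified ergodic L\'evy driven stochastic differential equation is
asymptotically normal and satisfies polynomial tail estimates.
We derive both results from one proposition on quadratic sums of increments,
using only textbook tools.
The asymptotic variance is computed as the expected sum of the squared jumps of
a martingale, so the solution of the Poisson equation only has to be continuous.
The proof needs neither a H\"older estimate nor a large deviation theorem, and
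the condition on the Blumenthal--Getoor index disappears.
Two signs in the original covariance formula are corrected.
\end{abstract}

\maketitle

\section{Introduction}

High-frequency data often show jumps, and stochastic differential equations
(SDEs) driven by L\'evy processes are a natural way to describe them.
Their likelihood is rarely available, so one commonly maximizes a Gaussian
quasi-likelihood (GQL) instead. For correctly specified ergodic models, see
\cite{Kes97} for diffusions and \cite{Mas13,MasUeh17} for L\'evy driven SDEs.
The study of estimators under a wrong model goes back to \cite{Hub67,Whi82}.
Misspecified ergodic diffusions were treated by Uchida and Yoshida
\cite{UchYos11}, and the pure-jump case by Uehara \cite{Ueh19}, whose theorem is
the subject of this paper.

The data come from the one-dimensional equation
\begin{equation}\label{tSDE}
dX_t=A(X_t)dt+C(X_{t-})dZ_t,
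\end{equation}
where:
\begin{itemize}
\item $Z$ is a L\'evy process with no Wiener part, independent of $X_0$;
\item $A$ and $C$ are Lipschitz continuous;
\item the filtration $(\F_t)$ is the usual augmentation of
$\sigma(X_0)\vee\sigma(Z_s;s\le t)$.
\end{itemize}
We observe $X$ at the times $t_j=jh_n$, $0\le j\le n$, where
$T_n:=nh_n\to\infty$ and $nh_n^2\to0$. The fitted model is
\begin{equation*}
dX_t=a(X_t,\al)dt+c(X_{t-},\gam)dZ_t,
\end{equation*}
with $\theta=(\gam,\al)$ in a bounded convex domain
$\Theta=\Theta_\gam\times\Theta_\al\subset\R^p$. It need not contain $(A,C)$.

The main theorem of \cite{Ueh19} says that the staged GQL estimator is
asymptotically normal at rate $\sqrt{T_n}$, with an explicit covariance matrix.
The difficulty is that the quasi-score is not close to a martingale in any
obvious way: misspecification adds a term $\int_0^{T_n}g(X_s)ds$ of the same
order. In \cite{Ueh19} this term is handled by solving a Poisson equation with
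the theory of \cite{VerKul11}. A H\"older estimate for the solution, together
with a bound on the Blumenthal--Getoor (BG) index, is then used to construct a
stochastic integral, to which a central limit theorem for Poisson random
measures is applied. The rate comes from Yoshida's polynomial type large
deviation inequality \cite{Yos11}. The later papers \cite{EguUeh,UehBoot} quote
the result, and we know of no other proof.

Our proof rests on three observations.
\begin{itemize}
\item The quasi-scores and their derivatives are all sums of one form, quadratic
in the increments of $X$. One proposition covers them all.
\item The approximating martingale has bounded moments over unit time intervals,
so the discrete-time martingale central limit theorem applies to it as it
stands. Its variance is the expected sum of its squared jumps. The integral
defining the covariance is therefore finite \emph{as a consequence}, and no
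modulus of continuity is needed.
\item The identifiability condition bounds the estimation error, path by path,
by the uniform error of the quasi-score.
\end{itemize}
Table \ref{comp} compares the two arguments. The second observation also closes
a gap, since the H\"older estimate used in \cite{Ueh19} can fail
(Example \ref{exH}).

\begin{table}[t]
\caption{Ingredients of the two proofs}\label{comp}
\begin{center}\small
\begin{tabular}{lll}
\hline
Step & In \cite{Ueh19} & Here\\ \hline
Poisson equation & \cite{VerKul11}, Wasserstein and H\"older bounds
 & continuity of the solution\\
Small-time moments & order below $2$, BG index $<2$ & It\^o isometry\\
Central limit theorem & proved for Poisson random measures
 & discrete-time martingales\\
Moments of the score & lemmas from \cite{Mas13,MasUeh17}
 & the same martingale\\
Tail estimate & large deviation theorem of \cite{Yos11}
 & mean value theorem\\ \hline
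\end{tabular}
\end{center}
\end{table}

The tools themselves are old. Martingale approximation is due to Gordin
\cite{Gor69}; for Markov processes see \cite{Bha82,GlyMey96}. Combining the
Poisson equation with the martingale representation theorem in this problem is
the idea of \cite{Ueh19}, and we keep it. Sobolev's inequality is used as in
\cite{Yos11,Mas13}. The pathwise bound is the standard stability estimate for a
maximizer under quadratic growth \cite[Section 4.4]{BonSha00}, and moment bounds
for estimators were obtained without large deviation inequalities in
\cite{Nis10,NegNis}.

Section \ref{ES} lists the assumptions and defines the estimator.
Section \ref{Main} states the results, and Section \ref{EX} compares them with
those of \cite{Ueh19} in three examples. The proofs are in Section \ref{AP} and
do not depend on the examples or on any result of \cite{Ueh19}.

\section{Assumptions and Estimation scheme}\label{ES}

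We use the following notation.
\begin{itemize}
\item $\nu_0$ is the L\'evy measure of $Z$, and $\|\cdot\|_q$ is the
$L^q(P)$-norm.
\item $E^x$ and $E^{\mu}$ are expectations for \eqref{tSDE} with $X_0=x$ and
$X_0\sim\mu$. We put $P_tg(x)=E^x[g(X_t)]$ and $\mu(g)=\int g\,d\mu$.
\item $\D_jX=X_{t_j}-X_{t_{j-1}}$, $g_{j}=g(X_{t_j})$ and
$g_j(\theta)=g(X_{t_j},\theta)$.
\item Vectors are columns, and $y^{\otimes2}=yy^\top$.
\end{itemize}

\begin{Assumption}\label{Moments}
$E[Z_1]=0$, $E[Z_1^2]=1$, and $Z_1$ has moments of all orders.
\end{Assumption}

\begin{Assumption}\label{Smoothness}
For $i\le1$ and $k\le3$, the derivatives $\p_x^i\p_\al^ka$ and
$\p_x^i\p_\gam^kc$ exist and extend continuously to $\R\times\bar\Theta$.
These functions and $1/c$ are of polynomial growth in $x$, uniformly in
$\theta\in\bar\Theta$.
\end{Assumption}

\begin{Assumption}\label{Stability}
\begin{enumerate}
\item There is a probability measure $\pi_0$ with the following property.
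For each $q>0$ there are $K_q,\lambda_q>0$ such that
\begin{equation}\label{erg}
|P_tg(x)-\pi_0(g)|\le K_qe^{-\lambda_qt}(1+|x|^q),\qquad t\ge0,\ x\in\R,
\end{equation}
for every Borel function $g$ with $|g(y)|\le1+|y|^q$.
\item $\sup_{t\ge0}\|X_t\|_q<\infty$ for all $q\ge1$.
\end{enumerate}
\end{Assumption}

The target $\theta^\star=(\gam^\star,\al^\star)$ is defined by maximizing, in
turn,
\begin{equation*}
\G_1(\gam)=-\int\Big(\log c^2(x,\gam)+\frac{C^2(x)}{c^2(x,\gam)}\Big)\pi_0(dx),
\qquad
\G_2(\al)=-\int\frac{(A(x)-a(x,\al))^2}{c^2(x,\gam^\star)}\pi_0(dx).
\end{equation*}

\begin{Assumption}\label{Ident}
$\theta^\star\in\Theta$, and for some $\chi>0$ and all $(\gam,\al)\in\Theta$,
\begin{equation*}
\G_1(\gam)-\G_1(\gam^\star)\le-\chi|\gam-\gam^\star|^2,\qquad
\G_2(\al)-\G_2(\al^\star)\le-\chi|\al-\al^\star|^2.
\end{equation*}
\end{Assumption}

By continuity these inequalities hold on $\bar\Theta$. Define
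\begin{equation*}
\Gamma=\begin{pmatrix}\p_\gam^2\G_1(\gam^\star)&O\\
\Gamma_{\al\gam}&\p_\al^2\G_2(\al^\star)\end{pmatrix},\qquad
\Gamma_{\al\gam}=2\int\p_\al a(x,\al^\star)\,\p_\gam^\top c^{-2}(x,\gam^\star)
\,(A(x)-a(x,\al^\star))\,\pi_0(dx).
\end{equation*}
Assumption \ref{Ident} makes both diagonal blocks negative definite, so $\Gamma$
is invertible.

\begin{Rem}
All four assumptions are among those of \cite{Ueh19}. We have dropped the bound
on the BG index, the differentiability of $A$ and $C$, the Lipschitz condition on
$a(\cdot,\al^\star)$ and $c(\cdot,\gam^\star)$, and the parameter derivatives of
orders four and five.
\end{Rem}

The estimator $\tes=(\ges,\aes)$ is any measurable choice of
\begin{equation*}
\ges\in\argmax_{\gam\in\bar\Theta_\gam}\G_{1,n}(\gam),\qquad
\aes\in\argmax_{\al\in\bar\Theta_\al}\G_{2,n}(\ges,\al),
\end{equation*}
where
\begin{equation*}
\G_{1,n}(\gam)=-\frac1{T_n}\sumj\Big\{h_n\log c_{j-1}^2(\gam)
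+\frac{(\D_jX)^2}{c_{j-1}^2(\gam)}\Big\},\qquad
\G_{2,n}(\gam,\al)=-\frac1{T_n}\sumj
\frac{(\D_jX-h_na_{j-1}(\al))^2}{h_nc_{j-1}^2(\gam)}.
\end{equation*}

\section{Main results}\label{Main}

Either coefficient may be correctly specified or misspecified in what follows.
We begin with the tail estimate, which is \cite[Theorem 3.1]{Ueh19}.

\begin{Thm}\label{TPE}
Under Assumptions \ref{Moments}--\ref{Ident}, for each $L>0$ there is
$C_L<\infty$ such that
\begin{equation*}
\sup_{n}P\big(|\sqrt{T_n}(\tes-\theta^\star)|>r\big)\le C_Lr^{-L},\qquad r>0.
\end{equation*}
\end{Thm}

The probabilistic work for both theorems is done in the next proposition. For
real functions $u,v,w$ put
\begin{equation*}
S_n(u,v,w)=\frac1{T_n}\sumj
\big\{u_{j-1}(\D_jX)^2+v_{j-1}\D_jX+w_{j-1}h_n\big\},
\qquad g=uC^2+vA+w.
\end{equation*}
Let $\mathcal{C}_K$ be the set of $C^1$ functions $\phi$ with
$|\phi(x)|+|\phi'(x)|\le K(1+|x|)^K$. Fix $n_0$ such that $h_n\le1\le T_n$ and
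$nh_n^2\le1$ for $n\ge n_0$.

\begin{Prop}\label{key}
Suppose that Assumptions \ref{Moments} and \ref{Stability} hold, and let
$u,v,w\in\mathcal{C}_K$.
\begin{enumerate}
\item For $q\ge2$, the norm $\|\sqrt{T_n}(S_n(u,v,w)-\pi_0(g))\|_q$ is bounded
uniformly in $n\ge n_0$ and $u,v,w\in\mathcal{C}_K$.
\item The function $f=\int_0^\infty(P_tg-\pi_0(g))dt$ is continuous and of
polynomial growth. The function
\begin{equation*}
J(x,z)=u(x)C^2(x)z^2+v(x)C(x)z+f(x+C(x)z)-f(x)
\end{equation*}
belongs to $L^2(\pi_0\otimes\nu_0)$, and
\begin{equation*}
\sqrt{T_n}\big(S_n(u,v,w)-\pi_0(g)\big)\cil
N\Big(0,\iint J^2(x,z)\pi_0(dx)\nu_0(dz)\Big).
\end{equation*}
\end{enumerate}
\end{Prop}

To state the limit law of $\tes$, write $\xi=\p_\gam c/c^3$ and
$\zeta=\p_\al a/c^2$. With $a,c,\xi,\zeta$ evaluated at $\theta^\star$, set
\begin{equation*}
f_1=\int_0^\infty P_t\big[\xi(c^2-C^2)\big]dt,\qquad
f_2=\int_0^\infty P_t\big[\zeta(A-a)\big]dt,
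\end{equation*}
which are the functions $f_1,f_2$ of \cite{Ueh19}, and
\begin{align*}
\Phi_1(x,z)&=\xi(x)C^2(x)z^2-\{f_1(x+C(x)z)-f_1(x)\},\\
\Phi_2(x,z)&=\zeta(x)C(x)z+\{f_2(x+C(x)z)-f_2(x)\}.
\end{align*}

\begin{Thm}\label{AN}
Under Assumptions \ref{Moments}--\ref{Ident}, $f_1$ and $f_2$ are well defined,
the matrix
\begin{equation*}
\Sigma=4\iint\begin{pmatrix}\Phi_1(x,z)\\ \Phi_2(x,z)\end{pmatrix}^{\otimes2}
\pi_0(dx)\nu_0(dz)
\end{equation*}
is finite, and
\begin{equation*}
\sqrt{T_n}(\tes-\theta^\star)\cil N\big(0,\Gamma^{-1}\Sigma(\Gamma^{-1})^\top\big).
\end{equation*}
\end{Thm}

By Theorem \ref{TPE}, moments of all orders converge as well.

\begin{Rem}\label{signs}
This is \cite[Theorem 3.7]{Ueh19} with two signs corrected.
First, the matrix $\Sigma$ printed there is ours with $z^2$ replaced by $-z^2$ in
$\Phi_1$. The slip occurs in the term called $\mathbb{F}_{1,n}$ there, where the
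leading part $\intj\int z^2\tilde N(ds,dz)$ of $(\D_jZ)^2-h_n$ enters with a
minus sign; $\tilde N$ denotes the compensated jump measure of $Z$.
Examples \ref{exOU} and \ref{exoff} show that this changes the limit law.
Second, the printed $\Gamma_{\al\gam}$ has $a-A$ in place of $A-a$. Our sign is
the one obtained by differentiating \eqref{Psi} below.
\end{Rem}

\section{Examples}\label{EX}

In each example $X_0=0$, and Assumption \ref{Stability} follows from the
criterion of \cite[Proposition 5.4]{Mas13}, recalled in
\cite[Section 2]{Ueh19}.

\begin{Example}\label{exOU}
Consider case (ii) of the simulation in \cite[Section 4]{Ueh19}:
\begin{equation*}
A(x)=-x/2,\quad C=1,\quad a(x,\al)=\al(1-x),\quad
c(x,\gam)=\gam/\sqrt{1+x^2},\quad \nu_0(dz)=|z|^{-1}e^{-\sqrt2|z|}dz.
\end{equation*}
Here $\nu_0$ is symmetric, $\int z^4\nu_0(dz)=3$, and the second and fourth
moments of $\pi_0$ are $1$ and $9/2$. Up to a constant,
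$\G_1(\gam)=-2\log\gam-2\gam^{-2}$, so $\gam^\star=\sqrt2$ and
$\p_\gam^2\G_1(\gam^\star)=-2$. Since $E^x[X_t^2]-1=e^{-t}(x^2-1)$, we get
\begin{equation*}
f_1(x)=2^{-3/2}(1-x^2),\qquad \Phi_1(x,z)=2^{-3/2}\{(2+x^2)z^2+2xz\}.
\end{equation*}
Thus the asymptotic variance of $\ges$ is $83/16$, while the formula printed in
\cite{Ueh19} gives $35/16$. At $T_n=100$ the corresponding standard deviations
are $0.23$ and $0.15$. The simulated values in \cite[Table 2]{Ueh19} are $0.23$
and $0.22$.
\end{Example}

\begin{Example}\label{exoff}
Take the correctly specified model $a=\al-x$, $c=\gam$ with
$\theta^\star=(1,0)$, driven by a compound Poisson process with a centered, skew,
smooth, positive and light-tailed jump density. To first order, $\aes$ is
$Z_{T_n}/T_n$ and $\ges^2$ is $[Z]_{T_n}/T_n$. The asymptotic covariance of
$\ges$ and $\aes$ is $\frac12\int z^3\nu_0(dz)$, as Theorem \ref{AN} states. The
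printed formula gives the opposite sign.
\end{Example}

\begin{Example}\label{exH}
According to \cite[Proposition 3.5]{Ueh19}, $f_1$ and $f_2$ are locally H\"older
continuous of every order below $1$. In fact no positive order can be
guaranteed. Let $Z$ be compound Poisson with unit rate and standard normal
jumps. For $\kappa>1$ and $\rho(x)=2+\cos x$, take
\begin{equation*}
A(x)=2(\kappa+1)\sin x-x,\quad C=1,\quad
a(x,\al)=A(x)-x+\al\rho^2(x),\quad c(x,\gam)=\gam\rho(x),
\end{equation*}
and $\Theta=(1/4,2)\times(-1,1)$. Then $\gam^\star=\pi_0(\rho^{-2})^{1/2}\le1$,
and $\al^\star=0$ because $\pi_0$ is symmetric. Hence
$f_2(x)=(\gam^\star)^{-2}\int_0^\infty E^x[X_t]dt$.

Let $X^x$ be the solution starting at $x\in(0,1)$. The noise is additive, so
$X^x\ge X^0$. Until the first jump, $X^0$ stays at $0$ and $X^x$ solves
$\dot y=A(y)$, where $A(y)\ge\kappa y$ on $[0,1]$. So for
$t\ge\tau:=\kappa^{-1}\log(1/x)$ we have $X_t^x-X_t^0\ge1$ with probability at
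least $e^{-t}$. Therefore
\begin{equation*}
f_2(x)-f_2(0)\ge\int_\tau^\infty e^{-t}dt=x^{1/\kappa}.
\end{equation*}
\end{Example}

\section{Appendix}\label{AP}

Put $Q_t=[Z]_t-t$. By Assumption \ref{Moments}, both $Z$ and $Q$ are centered
L\'evy processes with moments of all orders. Besides It\^o calculus and the
Markov property of \eqref{tSDE}, we use five textbook facts. Let $q\ge2$.

\begin{itemize}
\item[(F1)] \emph{Burkholder's inequality} \cite[Theorem 2.10]{HalHey80}, with
Minkowski's inequality. Martingale differences satisfy
$\|\sum_kd_k\|_q\le B_q(\sum_k\|d_k\|_q^2)^{1/2}$.
\item[(F2)] \emph{Kunita's inequality} \cite[Theorem 4.4.23]{App09}, with
H\"older's inequality. For $L\in\{Z,Q\}$ and predictable $H$,
\begin{equation*}
\Big\|\int_s^tH_r\,dL_r\Big\|_q\le B_q'\,(1\vee\sqrt{t-s})
\sup_{s<r\le t}\|H_r\|_q.
\end{equation*}
\item[(F3)] \emph{The martingale central limit theorem}
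\cite[Corollary 3.1]{HalHey80}. Let $(d_k,\F_k)$ be martingale differences
bounded in $L^4$. If $N^{-1}\sum_{k\le N}E[d_k^2|\F_{k-1}]\to\sigma^2\in[0,\infty)$
in probability, then $N^{-1/2}\sum_{k\le N}d_k\cil N(0,\sigma^2)$.
\item[(F4)] \emph{Martingales of a pure-jump L\'evy filtration are purely
discontinuous} \cite[Theorems III.4.34 and I.4.52]{JacShi03}. Hence, for any law
of $X_0$, a c\`adl\`ag square integrable $(\F_t)$-martingale with $M_0=0$
satisfies $E[M_1^2]=E[\sum_{s\le1}(M_s-M_{s-})^2]$.
\item[(F5)] \emph{Sobolev's inequality} \cite[Theorem 4.12]{AdaFou03}. For $q>p$
and $\phi\in C^1(\Theta)$,
$\sup_\Theta|\phi|^q\le B_q''\int_\Theta(|\phi|^q+|\p_\theta\phi|^q)d\theta$.
\end{itemize}

Throughout, $n\ge n_0$. The constants implied by $\lesssim$, and an exponent $m$
that may change from line to line, depend only on $K$, $q$ and the model. From
\eqref{erg} we see that $\pi_0$ has moments of all orders, that it is invariant
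(since $\pi_0(P_t\phi)=\lim_{s\to\infty}P_{s+t}\phi(0)=\pi_0(\phi)$ for bounded
$\phi$), and that
\begin{equation}\label{mom}
\sup_{t\ge0}E^x[|X_t|^q]\lesssim(1+|x|)^q.
\end{equation}

Write $\bar X_s=X_{t_{j-1}}$ for $s\in(t_{j-1},t_j]$. The following lemma
controls all discretization errors.

\begin{Lem}\label{disc}
Let $F$ be Borel with $|F(y,x)|\le K|x-y|(1+|x|+|y|)^K$. Let $I_n$ be one of
\begin{equation*}
\int_0^{T_n}F(\bar X_s,X_s)ds,\qquad
\int_0^{T_n}F(\bar X_s,X_{s-})dZ_s,\qquad
\int_0^{T_n}F(\bar X_s,X_{s-})dQ_s.
\end{equation*}
Then $\|I_n\|_q\lesssim\sqrt{T_n}$ for all $q\ge2$, and
$\|I_n\|_2=o(\sqrt{T_n})$.
\end{Lem}

\begin{proof}
For $t\le1$, the It\^o isometry and \eqref{mom} give
$E^y[|X_t-y|^2]\lesssim t(1+|y|)^2$. Both $|F|$ and $F^2$ are bounded by $|x-y|$
times a polynomial in $|x|,|y|$. So by the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
E^y\big[|F(y,X_t)|+F^2(y,X_t)\big]\lesssim\sqrt t\,(1+|y|)^m,\qquad t\le1.
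\end{equation}
Also $\|F(\bar X_s,X_s)\|_q\lesssim1$ by Assumption \ref{Stability}, and
$X_{s-}=X_s$ a.s.\ for each $s$. For the two stochastic integrals, (F2) now gives
$\|I_n\|_q\lesssim\sqrt{T_n}$, while the isometry and \eqref{small} give
$E[I_n^2]\lesssim T_n\sqrt{h_n}$.

For the first integral, let $r_j=\intj F(\bar X_s,X_s)ds$ and
$\bar r_j=E[r_j|\F_{t_{j-1}}]$. Then $\|r_j\|_q\lesssim h_n$, and
$\|\bar r_j\|_q\lesssim h_n^{3/2}$ by \eqref{small} and the Markov property.
Applying (F1) to $r_j-\bar r_j$, we get
\begin{equation*}
\|I_n\|_q\lesssim\sqrt n\,h_n+nh_n^{3/2}
=\sqrt{T_n}\Big(\sqrt{h_n}+\sqrt{nh_n^2}\Big).\qedhere
\end{equation*}
\end{proof}

\medskip
\noindent\textbf{Proof of Proposition \ref{key}.}
Subtracting $\pi_0(g)$ from $w$ and enlarging $K$, we may assume $\pi_0(g)=0$.

\smallskip
\emph{Step 1: passage to continuous time.} By It\^o's formula,
\begin{equation*}
(\D_jX)^2=2\intj(X_{s-}-\bar X_s)dX_s+\intj C^2(X_{s-})(ds+dQ_s).
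\end{equation*}
Hence
\begin{equation*}
T_nS_n=\int_0^{T_n}H_0(\bar X_s,X_s)ds+\int_0^{T_n}H_1(\bar X_s,X_{s-})dZ_s
+\int_0^{T_n}H_2(\bar X_s,X_{s-})dQ_s,
\end{equation*}
where, with $\ell(y,x)=v(y)+2u(y)(x-y)$,
\begin{equation*}
H_0=u(y)C^2(x)+\ell(y,x)A(x)+w(y),\qquad H_1=\ell(y,x)C(x),\qquad
H_2=u(y)C^2(x).
\end{equation*}
Lemma \ref{disc}, with a larger $K$, applies to each $H_i(y,x)-H_i(x,x)$. So, if
\begin{equation*}
Y_t=\int_0^tg(X_s)ds+\int_0^t(vC)(X_{s-})dZ_s+\int_0^t(uC^2)(X_{s-})dQ_s,
\end{equation*}
then $(T_nS_n-Y_{T_n})/\sqrt{T_n}$ is bounded in every $L^q$, uniformly over
$u,v,w\in\mathcal{C}_K$, and tends to $0$ in $L^2$.

\smallskip
\emph{Step 2: the martingale.} By \eqref{erg}, the integral
$f=\int_0^\infty P_tg\,dt$ converges locally uniformly, and
$|f(x)|\lesssim(1+|x|)^m$. Gronwall's lemma shows that the solution at time $t$
is $L^2$-continuous in its starting point. As $g$ is continuous and \eqref{mom}
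gives uniform integrability, each $P_tg$ is continuous. By dominated convergence,
so is $f$.

Fubini's theorem gives $P_tf=f-\int_0^tP_sg\,ds$. By the Markov property,
$f(X_t)+\int_0^tg(X_s)ds$ is therefore a martingale, and
\begin{equation*}
M_t=Y_t+f(X_t)-f(X_0)
\end{equation*}
is a c\`adl\`ag martingale. The same is true when $X_0=x$ or $X_0\sim\pi_0$.
From (F2), Assumption \ref{Stability} and \eqref{mom},
\begin{equation}\label{incr}
\sup_{0\le t-s\le1}\|M_t-M_s\|_q\lesssim1,\qquad
V(x):=E^x[M_1^2]\lesssim(1+|x|)^m.
\end{equation}
Cutting $[0,T_n]$ at the integers and using (F1), we get
$\|M_{T_n}\|_q\lesssim\sqrt{T_n}$. Since $\|M_t-Y_t\|_q\lesssim1$, this and
Step 1 prove (1).

\smallskip
\emph{Step 3: the central limit theorem.} Let $d_k=M_k-M_{k-1}$ for integers
$k\ge1$. The process $X_{k-1+\cdot}$ solves \eqref{tSDE} driven by
$Z_{k-1+\cdot}-Z_{k-1}$, which is independent of $\F_{k-1}$. Hence
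$E[d_k^2|\F_{k-1}]=V(X_{k-1})$, where $X$ is now sampled at integer times.
For $\bar V=V-\pi_0(V)$ and $k\le l$, \eqref{erg} and \eqref{incr} give
\begin{equation*}
\big|E[\bar V(X_k)\bar V(X_l)]\big|
=\big|E[\bar V(X_k)P_{l-k}\bar V(X_k)]\big|\lesssim e^{-\lambda_m(l-k)}.
\end{equation*}
Thus $N^{-1}\sum_{k\le N}V(X_{k-1})\to\pi_0(V)$ in $L^2$, and (F3) yields
$M_N/\sqrt N\cil N(0,\pi_0(V))$. Take $N=\lfloor T_n\rfloor$. Since
$Y_{T_n}-M_N$ is bounded in $L^2$, Step 1 gives
$\sqrt{T_n}S_n\cil N(0,\pi_0(V))$.

\smallskip
\emph{Step 4: the variance.} A jump of $Z$ of size $z$ at time $s$ moves $X$ by
$C(X_{s-})z$ and $Q$ by $z^2$. Since $f$ is continuous, it moves $M$ by
$J(X_{s-},z)$, and $M$ has no other jumps. Start $X$ from $\pi_0$. By (F4), the
compensation formula for nonnegative integrands, and stationarity,
\begin{equation*}
\pi_0(V)=E^{\pi_0}[M_1^2]
=E^{\pi_0}\Big[\sum_{s\le1}J^2(X_{s-},Z_s-Z_{s-})\Big]
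=\iint J^2(x,z)\pi_0(dx)\nu_0(dz).
\end{equation*}
The left side is finite by \eqref{incr}. This proves (2). \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{TPE}.}
The quasi-score $\Psi_n=(\p_\gam\G_{1,n},\p_\al\G_{2,n})$ and its limit are
\begin{equation}\label{Psi}
\Psi_n(\theta)=\frac2{T_n}\sumj\begin{pmatrix}
\xi_{j-1}(\gam)\{(\D_jX)^2-h_nc_{j-1}^2(\gam)\}\\
\zeta_{j-1}(\theta)\{\D_jX-h_na_{j-1}(\al)\}\end{pmatrix},\qquad
\Psi(\theta)=2\int\begin{pmatrix}\xi(C^2-c^2)\\ \zeta(A-a)\end{pmatrix}d\pi_0.
\end{equation}
By dominated convergence, $\Psi$ has bounded derivatives up to order two, and
$\Psi(\gam^\star,\al)=(\p_\gam\G_1(\gam^\star),\p_\al\G_2(\al))$. The first block
of $\Psi(\theta)$ is $\p_\gam\G_1(\gam)$ for every $\theta$. In particular
$\Psi(\theta^\star)=0$ and $\p_\theta\Psi(\theta^\star)=\Gamma$.

Put $D_n=\sqrt{T_n}(\Psi_n-\Psi)$. For $k\le2$, each entry of
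$\p_\theta^kD_n(\theta)$ equals $\sqrt{T_n}(S_n(u,v,w)-\pi_0(g))$, where
$(u,v,w)$ is an entry of
\begin{equation}\label{triples}
2\p_\theta^k(\xi,\,0,\,-\xi c^2)\qquad\text{or}\qquad
2\p_\theta^k(0,\,\zeta,\,-\zeta a).
\end{equation}
By Assumption \ref{Smoothness}, these functions lie in one class $\mathcal{C}_K$
for all $\theta$. Proposition \ref{key}(1) and (F5) therefore show that
\begin{equation*}
U_n:=\sup_{\theta\in\bar\Theta}\big(|D_n(\theta)|+|\p_\theta D_n(\theta)|\big)
\quad\text{satisfies}\quad\sup_{n\ge n_0}\|U_n\|_q<\infty\quad\text{for all }q\ge2.
\end{equation*}

Assumption \ref{Ident}, the inequality $\G_{1,n}(\ges)\ge\G_{1,n}(\gam^\star)$
and the mean value theorem give
\begin{equation*}
\chi|\ges-\gam^\star|^2\le(\G_{1,n}-\G_1)(\ges)-(\G_{1,n}-\G_1)(\gam^\star)
\le|\ges-\gam^\star|\,U_n/\sqrt{T_n}.
\end{equation*}
The gradient of $\G_{2,n}(\ges,\cdot)-\G_2$ is the second block of
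$\Psi_n(\ges,\cdot)-\Psi(\gam^\star,\cdot)$, so the same argument gives
\begin{equation*}
\chi|\aes-\al^\star|^2\le|\aes-\al^\star|
\Big(U_n/\sqrt{T_n}+|\ges-\gam^\star|\sup_\Theta|\p_\theta\Psi|\Big).
\end{equation*}
Together these yield the pathwise bound
\begin{equation}\label{path}
\sqrt{T_n}|\tes-\theta^\star|\lesssim U_n.
\end{equation}
Hence $\sqrt{T_n}(\tes-\theta^\star)$ is bounded in every $L^q$; the finitely
many $n<n_0$ cause no trouble because $\Theta$ is bounded. Markov's inequality
completes the proof. \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{AN}.}
By \eqref{path}, $P(\tes\in\Theta)\to1$, and on this event $\Psi_n(\tes)=0$.
Expand $\Psi$ to second order and $D_n$ to first order at $\theta^\star$. Using
\eqref{path} again, we get on the same event
\begin{equation*}
0=\sqrt{T_n}\Psi(\tes)+D_n(\tes)
=\Gamma\sqrt{T_n}(\tes-\theta^\star)+D_n(\theta^\star)+O\big(U_n^2/\sqrt{T_n}\big).
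\end{equation*}
Thus $\sqrt{T_n}(\tes-\theta^\star)=-\Gamma^{-1}D_n(\theta^\star)+o_p(1)$.

The entries of $D_n(\theta^\star)$ correspond to the triples \eqref{triples} with
$k=0$ and $\theta=\theta^\star$. For these, $\pi_0(g)=0$ because
$\Psi(\theta^\star)=0$. The associated functions $f$ are the entries of $-2f_1$
and $2f_2$, so the functions $J$ are the entries of $2\Phi_1$ and $2\Phi_2$.
Since $S_n$, $g$ and $J$ are linear in $(u,v,w)$, Proposition \ref{key}(2) and
the Cram\'er--Wold device show that $\Sigma$ is finite and
$D_n(\theta^\star)\cil N(0,\Sigma)$. The theorem follows. \hfill$\square$

\begin{thebibliography}{99}

\bibitem{AdaFou03} R.~A. Adams and J.~J.~F. Fournier.
\emph{Sobolev Spaces}, 2nd ed. Academic Press, 2003.

\bibitem{App09} D.~Applebaum.
\emph{L\'evy Processes and Stochastic Calculus}, 2nd ed.
Cambridge University Press, 2009.

\bibitem{Bha82} R.~N. Bhattacharya.
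On the functional central limit theorem and the law of the iterated logarithm
for Markov processes. \emph{Z. Wahrsch. Verw. Gebiete}, 60:185--201, 1982.

\bibitem{BonSha00} J.~F. Bonnans and A.~Shapiro.
\emph{Perturbation Analysis of Optimization Problems}. Springer, 2000.

\bibitem{EguUeh} S.~Eguchi and Y.~Uehara.
Schwartz type model selection for ergodic stochastic differential equation
models. arXiv:1904.12398.

\bibitem{GlyMey96} P.~W. Glynn and S.~P. Meyn.
A Liapounov bound for solutions of the Poisson equation.
\emph{Ann. Probab.}, 24:916--931, 1996.

\bibitem{Gor69} M.~I. Gordin.
The central limit theorem for stationary processes.
\emph{Dokl. Akad. Nauk SSSR}, 188:739--741, 1969.

\bibitem{HalHey80} P.~Hall and C.~C. Heyde.
\emph{Martingale Limit Theory and Its Application}. Academic Press, 1980.

\bibitem{Hub67} P.~J. Huber.
The behavior of maximum likelihood estimates under nonstandard conditions.
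In \emph{Proc. Fifth Berkeley Symp. Math. Statist. Probab.}, vol.~1,
221--233, 1967.

\bibitem{JacShi03} J.~Jacod and A.~N. Shiryaev.
\emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer, 2003.

\bibitem{Kes97} M.~Kessler.
Estimation of an ergodic diffusion from discrete observations.
\emph{Scand. J. Statist.}, 24:211--229, 1997.

\bibitem{Mas13} H.~Masuda.
Convergence of Gaussian quasi-likelihood random fields for ergodic L\'evy driven
SDE observed at high frequency. \emph{Ann. Statist.}, 41:1593--1641, 2013.

\bibitem{MasUeh17} H.~Masuda and Y.~Uehara.
Two-step estimation of ergodic L\'evy driven SDE.
\emph{Stat. Inference Stoch. Process.}, 20:105--137, 2017.

\bibitem{NegNis} I.~Negri and Y.~Nishiyama.
Moment convergence of $Z$-estimators and $Z$-process method for change point
problems. arXiv:1206.6961.

\bibitem{Nis10} Y.~Nishiyama.
Moment convergence of $M$-estimators.
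\emph{Stat. Neerl.}, 64:505--507, 2010.

\bibitem{UchYos11} M.~Uchida and N.~Yoshida.
Estimation for misspecified ergodic diffusion processes from discrete
observations. \emph{ESAIM Probab. Stat.}, 15:270--290, 2011.

\bibitem{Ueh19} Y.~Uehara.
Statistical inference for misspecified ergodic L\'evy driven stochastic
differential equation models. \emph{Stochastic Process. Appl.},
129:4051--4081, 2019. Numbering and formulas are quoted from arXiv:1702.00908.

\bibitem{UehBoot} Y.~Uehara.
Bootstrap method for misspecified ergodic L\'evy driven stochastic differential
equation models. arXiv:2009.05232.

\bibitem{VerKul11} A.~Yu. Veretennikov and A.~M. Kulik.
The extended Poisson equation for weakly ergodic Markov processes.
\emph{Theory Probab. Math. Statist.}, 85:23--39, 2012.

\bibitem{Whi82} H.~White.
Maximum likelihood estimation of misspecified models.
\emph{Econometrica}, 50:1--25, 1982.

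\bibitem{Yos11} N.~Yoshida.
Polynomial type large deviation inequalities and quasi-likelihood analysis for
stochastic differential equations.
\emph{Ann. Inst. Statist. Math.}, 63:431--479, 2011.

\end{thebibliography}

\end{document}
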